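# Set-Oriented Certification of Chaotic Itinerancy in Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaworek and Pilarczyk recently proposed a graph algorithm for assessing whether a map exhibits chaotic itinerancy (CI). Its verdict is numerical evidence about a discretized model, obtained in dimensions two and three. We develop a rigorous counterpart. We define CI with a prescribed tolerance and give a set-oriented algorithm that bounds the total variation distance between the itineraries of true orbits and a Markov chain. No expansion, mixing or noise is assumed. We then prove that CI occurs, and that the algorithm certifies it, in lattices of logistic maps of every dimension $n\ge2$ and with every coupling graph, including Kaneko's globally coupled maps. This holds on open wedges of parameters attached to infinitely many crises of the logistic map. We find the switching rates explicitly and show that the transition matrix of a fine grid reproduces them. For globally coupled maps near band merging, we determine to first order the curve on which switching sets in.

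**A trajectory in chaotic itinerancy stays for a long time near one ordered state, leaves it abruptly, and settles near another. Coupled logistic maps have been the standard example for over three decades, on the strength of simulations. We show how a finite graph computation can prove such behavior for a deterministic map. We also establish it analytically for weakly coupled logistic maps near the end of a periodic window. There the sites form clusters, and each site occasionally breaks away and joins another cluster, at a rate that depends on the clusters of its neighbors.**

## 1. Introduction

Chaotic itinerancy (CI) is irregular switching among several long-lived ordered states, called *attractor ruins* [1, 2]. A ruin is what remains of an attractor after a bifurcation has opened a narrow exit from it.

### 1.1. Importance of rigorous criteria

CI is used to model spontaneous changes of state in neural and artificial systems [2, 3]. Such models rest on the premise that the deterministic dynamics produces the switching. A grid approximation adds noise of its own, so switching in a discretized model does not by itself confirm this premise.

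### 1.2. Mathematical understanding of chaotic itinerancy

A few orbits with complicated itineraries are not enough, since they may have measure zero. On the other hand, coupled logistic maps have attracting cycles for a dense set of parameters. We therefore describe CI by the statistics of a randomly chosen orbit over a finite but arbitrarily large number of transitions.

### 1.3. State of the art

Jaworek and Pilarczyk [4] represent a map by a weighted graph on a grid. They extract candidate ruins as strongly connected components of a filtration and assess them with spectral and entropic indicators. They point out that neither a strict definition nor a rigorous criterion for CI is available. The methods of [5, 6] are numerical as well. Constructions of itinerant systems appear in [7], and a computer-assisted result for a system with noise in [8].

Set-oriented computation of almost invariant sets goes back to [9]. Validated transfer operator computations [10] and error bounds for Markov state models [11] rely on regularization or spectral assumptions. Bounds for lumped Markov chains in terms of a one-step error are given in [12].

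Crises were proposed as a mechanism for CI in [13]. The square-root law for the escape rate of a single quadratic map is classical [14], and a kinetic Ising model was derived perturbatively for a piecewise linear lattice in [15].

The closest rigorous result is due to Dolgopyat and Wright [16], building on [17]. They proved convergence to a Markov jump process for piecewise expanding maps of an interval. Recent extensions [18, 19, 20] also concern expanding interval maps. For a single unimodal map near a Misiurewicz parameter, Dobbs and Korepanov [21] control Birkhoff averages on long finite time scales. We know of no earlier proof of a switching law for coupled logistic maps.

### 1.4. Our contribution

We strengthen the assessment of [4] in three ways.

1. We give a criterion for CI that concerns true orbits and can be verified on a finite grid. The loss due to discretization vanishes under refinement (Theorems 4.1 and 4.2).
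2. For logistic lattices of any dimension near a crisis, we prove an explicit switching law. It holds both for the map and for the transition matrix used in [4], with exact weights and a fine enough grid (Theorem 5.3).
3. We prove CI on open wedges of parameters (Theorem 5.4 and Corollary 5.6). We also prove permanent trapping below the switching threshold (Theorem 5.5), which locates the onset of switching near band merging (Corollary 5.7).

### 1.5. Structure of the paper

Sec. 2 introduces the models and their ruins. Sec. 3 defines CI, and Sec. 4 gives the algorithm. Sec. 5 treats logistic lattices. Sec. 6 discusses limitations.

## 2. Coupled logistic maps near a crisis

Let $f_a(x)=1-ax^2$ with $0<a\le2$. Fix $n\ge2$ and a row-stochastic $n\times n$ matrix $W$. For $\varepsilon\in[0,1]$, define $F$ on $X=[-1,1]^n$ by
$$F_i(x)=(1-\varepsilon)f_a(x_i)+\varepsilon\sum_jW_{ij}f_a(x_j).\tag{1}$$
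This includes the logistic lattices of [4, Eq. (1)] with arbitrary neighborhoods. The globally coupled map (GCM) has $W_{ij}=1/n$.

We write $L_G$ for the transfer operator of a map $G$, which sends the density of $x$ to that of $G(x)$. It is positive and does not increase the $L^1$ norm, denoted by $\|\cdot\|$. The norm $\|\cdot\|_{BV}$ is the $L^1$ norm plus the total variation.

Call $a_*\in(1,2)$ a *crisis of period* $q\ge2$ if, for $f=f_{a_*}$ and $g=f^q$, there is $p\ne0$ such that $g(0)=-p$, $g(p)=p$, and the *bands*
$$J_0=[-|p|,|p|],\qquad J_k=f^k(J_0)\quad(0<k<q)$$
have disjoint interiors. These parameters are the band-merging points and the ends of periodic windows.

Bands are indexed by $\mathbb Z_q$. For $k\neq0$, the map $f\colon J_k\to J_{k+1}$ is a diffeomorphism. Since the critical point is strictly preperiodic, all cycles of $f$ are repelling [22, §14]. In particular, $\lambda=g'(p)>1$, the sign being forced by $g(J_0)=J_0$.

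The following facts are standard. The change of variable in the proof is classical; see [23].

**Lemma 2.1.**

(a) *There are probability densities $\rho_k$ on $J_k$, positive and $C^1$ in the interior, with $L_f\rho_k=\rho_{k+1}$. If $d$ is the distance to $\partial J_k$, then $\rho_k\le Cd^{-1/2}$ and $|\rho_k'|\le Cd^{-3/2}$, and $d^{1/2}\rho_0$ has a limit at $p$.*

(b) *Almost every $x\in[-1,1]$ has a unique phase $\theta(x)\in\mathbb Z_q$ such that $g^t(x)\in J_{\theta(x)}$ for all large $t$.*

(c) *For $\chi\in L^1[-1,1]$, we have $L_g^t\chi\to\sum_k\big(\int_{\{\theta=k\}}\chi\big)\rho_k$ in $L^1$.*

*Proof.* We use Mañé's theorem: a compact invariant set of a $C^2$ interval map or circle covering of degree two is uniformly expanding if it contains no critical point and no non-repelling cycle. For an interval map, such a set has measure zero [24, Ch. III].

Since $g'(\pm p)\ne0$ and $g''(0)\ne0$, the relation $g(p\cos\phi)=p\cos\hat g(\phi)$ defines an analytic circle covering $\hat g$ of degree two without critical points. Its multiplier at $0$ is $\sqrt\lambda$, and its other multipliers are multipliers of iterates of $g$. Hence $\hat g$ is expanding. It therefore has a positive $C^1$ invariant density that attracts all densities in $L^1$ [25, Ch. 2].

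Projection to $J_0$ gives $\rho_0(x)=\hat\rho(\arccos(x/p))/\sqrt{p^2-x^2}$ with $\hat\rho$ positive and $C^1$. Pulling back by the diffeomorphisms $f^{q-k}\colon J_k\to J_0$ proves (a). It also proves (c) for $\chi$ supported in the bands.

The points that never enter the interior of $J_0$ form a null set by Mañé's theorem. This gives (b) and the rest of (c). ∎

For $\sigma\in\mathbb Z_q^n$, put
$$R_\sigma=\prod_iJ_{\sigma_i},\qquad h_\sigma(x)=\prod_i\rho_{\sigma_i}(x_i).$$
These boxes will be the ruins. In $R_\sigma$, sites with equal phases form a cluster that runs through the bands periodically.

We write $\sigma+t$ for the result of adding $t$ to every coordinate, and $\sigma+ke_i$ for the result of adding $k$ to coordinate $i$. The uncoupled map $F_0=f\times\dots\times f$ sends $R_\sigma$ onto $R_{\sigma+1}$. We therefore study CI for $F^q$. Its $q^n$ boxes form $q^{n-1}$ cyclic cluster states of $F$.

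## 3. A coarse-grained definition of chaotic itinerancy

### 3.1. Itineraries of typical orbits

Let $X$ be a cuboid and $G\colon X\to X$ a $C^1$ map whose critical set has measure zero. Let $R_1,\dots,R_M$, $M\ge2$, be compact subsets with disjoint interiors and boundaries of measure zero.

Choose $x$ uniformly in $X$. Given a lag $m$, put $Y_k=j$ if $G^{km}(x)$ lies in the interior of $R_j$, and $Y_k=0$ if there is no such $j$.

**Definition 3.1.** The map $G$ has *CI with tolerance* $\gamma\in(0,\frac12)$ among $R_1,\dots,R_M$ if there are integers $m\ge1/\gamma$ and $K$, and a time-homogeneous Markov chain $Z_1,\dots,Z_K$ on $\{1,\dots,M\}$, with the following properties.

(i) *Long ordered phases.* For each $1\le k\le K$, with probability at least $1-\gamma$ all the points $G^t(x)$, $km\le t\le(k+1)m$, lie in a single ruin.

(ii) *Random transitions.* The laws of $(Y_1,\dots,Y_K)$ and $(Z_1,\dots,Z_K)$ are within $\gamma$ in total variation.

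(iii) *Itinerancy.* With probability at least $1-\gamma$, the sequence $Z_1,\dots,Z_K$ contains at least $1/\gamma$ disjoint segments, each of which visits all $M$ states.

For fixed ruins and small $\gamma$, condition (i) excludes fast mixing, (ii) excludes clockwork switching, and (iii) excludes settling in an attractor after a few switches. The definition is modeled on the notion of metastability in [16].

### 3.2. Why the horizon is finite

**Proposition 3.2.** *For an open dense set of $a\in(0,2]$ and all $\varepsilon\in[0,1]$, the map (1) has an attracting cycle on the diagonal.*

*Proof.* For an open dense set of $a$, the map $f_a$ has an attracting cycle [26, 27], say of period $l$ through $z$. The derivative of $F^l$ at $(z,\dots,z)$ is $(f_a^l)'(z)\,((1-\varepsilon)I+\varepsilon W)^l$. The matrix factor is stochastic, so the product is a contraction in the maximum norm. ∎

Thus there is no open set of parameters on which almost every orbit keeps desynchronizing forever.

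A similar obstruction affects the main example of [4], the Tsuda–Umemura lattice [28] with $n=3$, $\omega=0.5$ and $\varepsilon=0.105958$, viewed on the torus. The origin is fixed. On the invariant diagonal the map is $x\mapsto x+\sin^2\pi x$, and both transverse eigenvalues equal $1-6\pi\varepsilon\approx-0.9973$. By the reduction principle [29, Ch. 5], the map is locally conjugate to the product of its diagonal restriction and a linear contraction. Hence an open set of orbits converges to the origin.

## 4. A method for the certification of chaotic itinerancy

### 4.1. Residuals

Write $L=L_G$. Let $h_0$ be the uniform density on $X$. For $1\le j\le M$, let $h_j$ be a probability density vanishing outside $R_j$.

Let $Q=(Q_{jl})$, with $0\le j\le M$ and $1\le l\le M$, have probability vectors as rows. Row $0$ is the law of $Z_1$, and the other rows are the transition probabilities of $(Z_k)$. Define
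$$\delta=\max_{0\le j\le M}\Big\|\Big(\sum_lQ_{jl}h_l-L^mh_j\Big)_+\Big\|,\qquad \delta'=\max_{1\le j\le M}\Big(1-\|(\mathbf 1_{R_j}L)^mh_j\|\Big).\tag{2}$$
The next proof is a minorization argument in the manner of Doeblin.

**Theorem 4.1.** *The total variation distance in* (ii) *is at most $K\delta$, and the event in* (i) *fails with probability at most $K\delta+\delta'$.*

*Proof.* Let $w$ be a word of length $k$ over $\{1,\dots,M\}$, with last letter $j(w)$ and with probability $\pi(w)$ for the chain. Let $\phi_w$ be the unnormalized density of $G^{km}(x)$ on the event $(Y_1,\dots,Y_k)=w$. For the empty word, put $j=0$, $\pi=1$ and $\phi=h_0$. Then $\phi_{wl}=\mathbf 1_{R_l}L^m\phi_w$. Set
$$e(w)=\|(\pi(w)h_{j(w)}-\phi_w)_+\|.$$
Since the ruins overlap in null sets,
$$\sum_le(wl)=\Big\|\Big(\pi(w)\sum_lQ_{j(w)l}h_l-L^m\phi_w\Big)_+\Big\|\le\pi(w)\delta+e(w).$$
By induction, $\sum_{|w|=k}e(w)\le k\delta$. The total variation distance equals $\sum_{|w|=K}(\pi(w)-\|\phi_w\|)_+$, so it is at most $K\delta$.

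The probability of following $w$ and then staying in $R_{j(w)}$ for $m$ steps is
$$\|(\mathbf 1_{R_{j(w)}}L)^m\phi_w\|\ge\pi(w)(1-\delta')-e(w).$$
Summing over the words of length $k$ finishes the proof. ∎

### 4.2. Rounding the transfer operator down

The transition matrix of [4] averages a density over each cube. To bound (2), we round the density down instead.

Let $\Delta$ be the image under $G$ of the union of $\partial X$ and the critical set. It is compact and has measure zero. If a closed cube $C$ misses $\Delta$, then $G^{-1}(C)$ consists of finitely many sheets $C^b$, each mapped diffeomorphically onto $C$. For a nonnegative step function $v$ on the grid, put
$$(\underline Lv)(C)=\sum_b\frac{\min\{v(C'):C'\cap C^b\ne\emptyset\}}{\max_{C^b}|\det DG|}.\tag{3}$$
Put $(\underline Lv)(C)=0$ if $C$ meets $\Delta$. The cubes $C'$ in (3) are predecessors of $C$ in the graph that represents $G$.

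**Algorithm 1 (certification of CI).**

*Input:* ruins $R_j$, densities $h_j$ that are step functions on a grid, a subdivision $\mathcal Y$ of that grid, and $Q,m,K,\gamma$.

1. Compute $\underline L^mh_j$ on $\mathcal Y$ for $0\le j\le M$.
2. Repeat for $1\le j\le M$, erasing after every step the values on cubes not contained in $R_j$.
3. Substitute the results for the exact iterates in (2), obtaining $\bar\delta$ and $\bar\delta'$.
4. Accept if $m\ge1/\gamma$, $K\bar\delta+\bar\delta'\le\gamma$, and the finite chain $Q$ satisfies (iii).

The input may come from any heuristic, such as the method of [4].

**Theorem 4.2.** *If Algorithm 1 accepts, then $G$ has CI with tolerance $\gamma$. Moreover, $\bar\delta\to\delta$ and $\bar\delta'\to\delta'$ as the mesh of $\mathcal Y$ tends to zero.*

*Proof.* We have $Lv(y)=\sum_{G(x)=y}v(x)/|\det DG(x)|$ almost everywhere, so $\underline Lv\le Lv$. By positivity of $L$, all computed iterates lie below the exact ones. Thus $\bar\delta\ge\delta$ and $\bar\delta'\ge\delta'$, and Theorem 4.1 applies.

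Along a sequence of subdivisions, say that step functions converge *regularly* to $v$ if, for almost every $x$, their values on any sequence of cubes converging to $x$ tend to $v(x)$. The input functions converge regularly to themselves. Erasure turns the regular limit $v$ into $\mathbf 1_{R_j}v$, because $\partial R_j$ is null.

Now let $y$ lie outside $\Delta$ and outside the image of the exceptional set for $v$. Almost every $y$ does. Cubes converging to $y$ eventually miss $\Delta$, and their sheets converge to the preimages of $y$. Hence (3) tends to $Lv(y)$.

By induction, all computed iterates converge almost everywhere to the exact ones, which dominate them. The convergence therefore holds in $L^1$. ∎

The first assertion remains true if (3) is replaced by any nonnegative lower bound, for instance one from interval arithmetic. Also, changing each $h_j$ by at most $\kappa$ in $L^1$ changes $\delta$ and $\delta'$ by at most $2\kappa$. So any densities with $K\delta+\delta'<\gamma$ can be replaced by step functions for which this inequality is verified on a finite grid.

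## 5. Results for lattices of logistic maps

Fix $n$, $W$ and a crisis $a_*$. Put $\eta=|a-a_*|+\varepsilon>0$. Limits and error terms refer to $\eta\to0$, and errors between functions are measured in $L^1$.

### 5.1. Transition rates

Let $c_t=f^t(0)$, $D_t=(f^t)'(1)$ and $D=D_{2q-1}$. Since $|D_t|$ grows geometrically, the series
$$S=-\sum_{t\ge0}\frac{c_t^2}{D_t},\qquad\psi(z)=\sum_{t\ge0}\frac{c_{t+1}-f^{t+1}(z)}{D_t}\tag{4}$$
converge, and $\psi$ is continuous on $[-1,1]$. The identities $a_*c_t^2=1-c_{t+1}$ and $D_t=-2a_*c_tD_{t-1}$ give
$$\sum_{t\ge0}\frac1{D_t}=a_*S,\qquad\sum_{t\ge0}\frac{c_{t+1}}{D_t}=2a_*S.\tag{5}$$
For a quadratic map, the first sum is nonzero whenever it converges absolutely [30]. Thus $S\ne0$.

Each $c_{t+1}$ is an endpoint of $J_{t+1}$. The sign of $D_t$ points out of the band there, because $1$ is the right endpoint of $J_1$. In particular, for small $U$ the point $p+DU$ lies outside $J_0$ exactly when $U>0$. It also follows that every term of $\psi$ is nonnegative on $J_0$. Since $\psi(0)=0$, the numbers
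$$\mu_k=\min_{J_k}\psi$$
satisfy $\mu_0=0$.

For a site $i$, write a point as $(x_i,y)$ with $y=(y_j)_{j\ne i}$, and put
$$\Psi_i(y)=S(a-a_*)-\varepsilon\sum_{j\ne i}W_{ij}\psi(y_j),\qquad U=\Psi_i(y)-a_*x_i^2.$$
The proof will show that a site passing near the critical point escapes from the bands when $U>0$, to leading order. For $k\ne0$, define
$$r_{i,k}(\sigma)=\rho_0(0)\,\mathbb E\,\mathrm{Leb}\{x_i\in\mathbb R:\ U>0,\ \theta(p+DU)=k\},\tag{6}$$
where the $y_j$ are independent with densities $\rho_{\sigma_j-\sigma_i}$. These rates are $O(\sqrt\eta)$. Let $\Gamma$ be the Markov generator on $\mathbb Z_q^n$ that takes $\sigma$ to $\sigma+ke_i$ at rate $r_{i,k}(\sigma)$.

### 5.2. Densities near the ends of the bands

Let $P_{CC'}=|C\cap F^{-1}(C')|/|C|$ be the transition matrix of [4] with exact weights. It acts on step densities as $\Pi L_F$, where $\Pi$ averages over the cubes.

We treat the map and the matrix together. Let $\mathcal L$ denote either $L_F$, or $\Pi L_F$ for a grid of mesh $o(\eta)$. The maps and the grid are extended to $\mathbb R^n$. Write $L_0=L_{F_0}$.

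We have $F=B\circ F_0$, where $B$ is affine and differs from the identity by $O(\eta)$. Thus $\mathcal L=\mathcal BL_0$ with $\mathcal B=L_B$ or $\mathcal B=\Pi L_B$. Comparing $h(x)$ with its values on the cube of $x$ gives
$$\|\Pi h-h\|\le2^n\sup_{|z|_\infty\le\text{mesh}}\|h(\cdot+z)-h\|.\tag{7}$$
Using (7) and linear interpolation between the identity and $B$, we get
$$\|\mathcal Bh-h\|\le C\eta\|h\|_{BV}\tag{8}$$
for $h$ supported in $X$. Since BV functions are dense, $\mathcal L^t\to L_0^t$ for each fixed $t$, uniformly on compact subsets of $L^1(X)$.

**Truncation.** Fix $s\ge1$. Let $\zeta=s\sqrt\eta$ and $E=[-\zeta,\zeta]$. Put
$$N_0=E\cup g(E)\cup(-g(E)),\qquad N_k=f^k(N_0),\qquad\tilde\rho_k=\rho_k\mathbf 1_{J_k\setminus N_k}\quad(0\le k<q).$$
Each $N_k$ contains intervals of length comparable to $\zeta^2$ at both ends of $J_k$. By Lemma 2.1(a), for small $\eta$,
$$\|\rho_k-\tilde\rho_k\|\le C\zeta,\qquad\|\tilde\rho_k\|_{BV}+\|L_f\tilde\rho_k\|_{BV}\le C/\zeta,\tag{9}$$
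with $C$ independent of $s$. Here we used that $N_0$ is symmetric, so $L_f\tilde\rho_{k-1}=\tilde\rho_k$ for $k\ne0$, while
$$L_f\tilde\rho_{q-1}=\rho_0\mathbf 1_{J_0\setminus(g(E)\cup g^2(E))}=\tilde\rho_0+\rho_0\mathbf 1_E-\rho_0\mathbf 1_{E'},\qquad E'=g^2(E)\setminus(-g(E)).\tag{10}$$
The last two terms have equal integrals, since $L_f$ preserves mass.

Let $h'$ be a product of $n-1$ densities $\rho_k$, and let $\chi$ be a function of $x_i$. Then (8) and (9) with $s=1$ give
$$\|(\mathcal B-I)(\chi\otimes h')\|\le C\eta\|\chi\|_{BV}+C\sqrt\eta\,\|\chi\|,\qquad\|\mathcal Lh_\sigma-h_{\sigma+1}\|\le C\sqrt\eta.\tag{11}$$

**Rescaling.** It suffices to argue along sequences for which $(a-a_*,\varepsilon)/\eta$ converges. We have
$$F_i(x)-f(x_i)=-(a-a_*)x_i^2+\varepsilon\sum_jW_{ij}\big(f(x_j)-f(x_i)\big)+O(\eta^2).$$
Hence $(F-F_0)/\eta$ converges in $C^1$ on compact sets to a polynomial map $V$. By (4), uniformly in $y\in[-1,1]^{n-1}$,
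$$\Psi_i(y)/\eta\to\Psi^*(y):=\sum_{t\ge0}V_i(F_0^t(0,y))/D_t.\tag{12}$$

Let $c$ be a point of the critical orbit and $\Phi\in L^1(\mathbb R\times\mathbb R^{n-1})$ a function with compact support. With $f$ acting on $y$ coordinatewise, define
$$\begin{aligned}
[\Phi]_c&=\eta^{-1}\Phi\big((x_i-c)/\eta,\,y\big),&T_c(u,y)&=\big(f'(c)u+V_i(c,y),\,f(y)\big)&&(c\ne0),\\
[\Phi]_0&=\eta^{-1/2}\Phi\big(x_i/\sqrt\eta,\,y\big),&T_0(\xi,y)&=\big(-a_*\xi^2+V_i(0,y),\,f(y)\big).
\end{aligned}$$

**Lemma 5.1.** $\mathcal L[\Phi]_c=[L_{T_c}\Phi]_{f(c)}+o(1)$.

*Proof.* In the rescaled coordinates, $F$ converges to $T_c$ in $C^1$ on compact sets. The Jacobian of $T_c$ vanishes only on a closed null set. Approximate $\Phi$ in $L^1$ by a finite sum of continuous functions supported in small balls on which $T_c$ is a diffeomorphism. For each summand, the claim for $L_F$ follows from the change of variables formula.

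A translation by $o(\eta)$ is a translation by $o(1)$ in the rescaled coordinates. So $\Pi$ contributes $o(1)$ by (7). ∎

The composition of the maps $T_c$ along $p,f(p),\dots,f^{q-1}(p)$ has the form $(u,y)\mapsto(\lambda u+w(y),g(y))$ with $w$ polynomial. Its iterates $(u^{(l)},y^{(l)})$ satisfy
$$u^{(l)}=\lambda^l\bar u-\bar w(y^{(l)}),\qquad\bar u=u+\bar w(y),\qquad\bar w(y)=\sum_{l\ge0}\lambda^{-l-1}w(g^l(y)).\tag{13}$$
The function $\bar w$ is bounded on $[-1,1]^{n-1}$.

A rescaled point $(\xi,y)$ at $c=0$ arrives at $c_{2q}=p$ after $2q$ steps. Its first coordinates satisfy $u_1=-a_*\xi^2+V_i(0,y)$ and
$$\frac{u_{t+1}}{D_t}=\frac{u_t}{D_{t-1}}+\frac{V_i(F_0^t(0,y))}{D_t}.$$
Since $D_{2q-1+lq}=\lambda^lD$, the point arrives with
$$\bar u=D\big(\Psi^*(y)-a_*\xi^2\big).\tag{14}$$

The next lemma says that the distribution of $\bar u$ determines where the mass settles.

**Lemma 5.2.** *Let $\sigma_i=0$, and let $\Phi\ge0$ be integrable with compact support in $\mathbb R\times\prod_{j\ne i}J_{\sigma_j}$. Let $\varphi$ be the density of $\bar u$ under $\Phi$. Then, uniformly for $\frac12\eta^{-1/8}\le t\le q\eta^{-1/4}$,*
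$$\mathcal L^t[\Phi]_p=\sum_{k\in\mathbb Z_q}\Big(\int\varphi(u)\mathbf 1\{\theta(p+\eta u)=k\}\,du\Big)h_{\sigma+ke_i+t}+o(1).$$

*Proof.* Let $h'=\bigotimes_{j\ne i}\rho_{\sigma_j}$, and write $\varphi_\ell(x)=\ell^{-1}\varphi((x-p)/\ell)$. Fix $\kappa>0$ and a compactly supported $C^1$ function $\tilde\varphi$ with $\|\varphi-\tilde\varphi\|\le\kappa$.

*Step 1: site $i$ decouples from the others.* The density of $(\bar u,y^{(l)})$ is obtained from that of $(\bar u,y)$ by applying $L_g^l$ in each $y_j$. By Lemma 2.1(c), it tends to $\varphi\otimes h'$ as $l\to\infty$. Indeed, this holds for product functions, and their linear span is dense.

By (13), the pair $(\lambda^{-l}u^{(l)},y^{(l)})$ differs from $(\bar u,y^{(l)})$ by a translation of size $O(\lambda^{-l})$ on each fiber. Its density therefore has the same limit. For large fixed $l$ and $\ell=\eta\lambda^l$, Lemma 5.1 now gives
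$$\|\mathcal L^{ql}[\Phi]_p-\tilde\varphi_\ell\otimes h'\|\le2\kappa+o(1).$$

*Step 2: site $i$ spreads to macroscopic size.* Put $\chi_t=L_f^t\tilde\varphi_\ell$. Near $p$, the map $g$ is analytically conjugate to multiplication by $\lambda$ [22, §8]. Let $N$ be the largest integer with $\ell\lambda^N\le\ell_0$. Here $\ell_0>0$ depends only on $\tilde\varphi$ and is small enough to keep the supports of $\chi_0,\chi_q,\dots,\chi_{qN}$ in a fixed small linearizing neighborhood.

A fixed smooth change of coordinates changes BV norms by a bounded factor. Hence
$$\|\chi_t\|_{BV}\le C_1\ell^{-1}\lambda^{-t/q}\qquad(0\le t\le qN),$$
with $C_1$ independent of $l$ and $\eta$. The identity $\mathcal L^{T}-L_0^{T}=\sum_{t=1}^{T}\mathcal L^{T-t}(\mathcal B-I)L_0^t$ and (11) yield
$$\|\mathcal L^{qN}(\chi_0\otimes h')-\chi_{qN}\otimes h'\|\le CC_1\lambda^{-l}+O\big(\sqrt\eta\log(1/\eta)\big).$$
We take $l$ so large that the first term is at most $\kappa$.

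*Step 3: site $i$ is recaptured.* The functions $\chi_{qN}$ are bounded in BV, so they lie in a compact subset of $L^1$. The convergence in Lemma 2.1(c) is uniform on that subset. So for some $N'$ independent of $\eta$, the function $\mathcal L^{qN'}(\chi_{qN}\otimes h')$ is within $\kappa+o(1)$ of
$$\sum_k\Big(\int_{\{\theta=k\}}\chi_{qN}\Big)h_{\sigma+ke_i}.$$
We have $\theta\circ g=\theta$. Also, $L_g^l\tilde\varphi_\eta=\tilde\varphi_\ell+o(1)$ by a change of variables. Therefore $\chi_{qN}$ may be replaced in these coefficients by $\varphi_\eta$, at a cost of $\kappa+o(1)$.

So far we have used $O(\log(1/\eta))$ steps. By (11), the remaining steps up to time $t$ cost $O(\eta^{1/4})$. The total error is at most $5\kappa+o(1)$, and $\kappa$ is arbitrary. ∎

### 5.3. The switching law

**Theorem 5.3.** *Let $h$ be a probability density on $X$, and let $b_\sigma$ be its integral over $\{x:\theta(x_i)=\sigma_i\text{ for all }i\}$. Suppose that $\eta\to0$ and $m\to\infty$ with $m\sqrt\eta$ bounded. Then*
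$$\Big\|L_F^{qm}h-\sum_\tau\big(b\,e^{m\Gamma}\big)_\tau h_\tau\Big\|\to0.$$
*The same holds with $L_F^{qm}h$ replaced by $(\Pi h)P^{qm}$, provided the mesh is $o(\eta)$.*

*Proof.* Fix a large $s$ and put $\tilde h_\sigma=\bigotimes_i\tilde\rho_{\sigma_i}$. For $\sigma_i=0$ and $h'$ as above, define
$$\alpha^+_{\sigma,i}=(\rho_0\mathbf 1_E)\otimes h',\qquad\alpha^-_{\sigma,i}=(\rho_0\mathbf 1_{E'})\otimes h'.$$
Expand $L_0\tilde h_{\sigma-1}$ using (10), and apply (8) and (9). This gives
$$\Big\|\mathcal L\tilde h_{\sigma-1}-\tilde h_\sigma-\sum_{i:\sigma_i=0}(\alpha^+_{\sigma,i}-\alpha^-_{\sigma,i})\Big\|\le\frac{C\sqrt\eta}{s}+Cs^2\eta.\tag{15}$$

We first follow $\alpha^-$. By Lemma 2.1(a), $\alpha^-_{\sigma,i}/\sqrt\eta=[\Phi^-]_p+o(1)$ for a fixed $\Phi^-$. On its support, $u$ points into $J_0$ and $|u|$ is comparable to $s^2$. Since $\bar w$ is bounded, $\bar u$ also points into $J_0$ when $s$ is large. Lemma 5.2 therefore assigns all this mass to $k=0$.

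Next, $\alpha^+_{\sigma,i}/\sqrt\eta=[\rho_0(0)\mathbf 1_{[-s,s]}\otimes h']_0+o(1)$. Apply Lemma 5.1 for $2q$ steps and then Lemma 5.2, with $\bar u$ given by (14). Replacing $\Psi^*$ by $\Psi_i/\eta$ translates the conditional density of $\bar u$ given $y$ by $o(1)$, so it changes $\varphi$ by $o(1)$. If $a_*s^2>\max\Psi^*$, the restriction $|\xi|\le s$ removes no point with $U>0$. Hence the coefficient of each $k\ne0$ is $r_{i,k}(\sigma)/\sqrt\eta+o(1)$.

Since $\alpha^+$ and $\alpha^-$ have equal masses, we obtain, uniformly for $\eta^{-1/8}\le t\le q\eta^{-1/4}$,
$$\mathcal L^t(\alpha^+_{\sigma,i}-\alpha^-_{\sigma,i})=\sum_{k\ne0}r_{i,k}(\sigma)\big(h_{\sigma+ke_i+t}-h_{\sigma+t}\big)+o(\sqrt\eta).\tag{16}$$

Put $m_0=\lfloor\eta^{-1/4}\rfloor$ and insert (15) into the identity
$$\mathcal L^{qm_0}\tilde h_\sigma-\tilde h_\sigma=\sum_{t=1}^{qm_0}\mathcal L^{qm_0-t}\big(\mathcal L\tilde h_{\sigma+t-1}-\tilde h_{\sigma+t}\big).$$
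Each site has phase $0$ at exactly $m_0$ of these times, and $r_{i,k}(\sigma+t)=r_{i,k}(\sigma)$. Formula (16) applies to all but the last $\lceil\eta^{-1/8}\rceil$ terms, which contribute $O(s\eta^{3/8})$. Replacing $\tilde h_\sigma$ by $h_\sigma$ costs $O(s\sqrt\eta)$. Both errors are $o(m_0\sqrt\eta)$. Therefore
$$\limsup_{\eta\to0}\frac1{m_0\sqrt\eta}\Big\|\mathcal L^{qm_0}h_\sigma-\sum_\tau(I+m_0\Gamma)_{\sigma\tau}h_\tau\Big\|\le\frac Cs.$$
The left side does not depend on $s$, so it is zero.

We have $e^{m_0\Gamma}=I+m_0\Gamma+O(m_0^2\eta)$. Iterate the last estimate $\lfloor m/m_0\rfloor=O(1/(m_0\sqrt\eta))$ times, and use (11) for the leftover steps. This proves the theorem for $h=h_\sigma$.

For general $h$, Lemma 2.1(c) and approximation by sums of product functions give $L_0^{qt}h\to\sum_\sigma b_\sigma h_\sigma$ as $t\to\infty$. For fixed $t$, we have $\mathcal L^{qt}h\to L_0^{qt}h$ and $e^{t\Gamma}\to I$. Apply the case already proved to the remaining $m-t$ periods, and then let $t\to\infty$. In the matrix case, note also that $\Pi h\to h$. ∎

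### 5.4. Assessment of chaotic itinerancy

Call the crisis *scattering* if every interval adjacent to $p$ outside $J_0$ contains, for each $k\ne0$, a subinterval of points of phase $k$. Infinitely many examples are given in Sec. 5.5. Put
$$\vartheta=\max_i(1-W_{ii})\cdot\max_k\mu_k.$$

**Theorem 5.4.** *Let $a_*$ be a scattering crisis, $c>0$ and $\gamma\in(0,\frac12)$. There is $\eta_0>0$ such that, whenever*
$$0<\eta<\eta_0\qquad\text{and}\qquad S(a-a_*)\ge\vartheta\varepsilon+c\eta,$$
*the map $F^q$ has CI with tolerance $\gamma$ among all $q^n$ boxes $R_\sigma$. Given these boxes, densities and a chain computed from $P$ on a sufficiently fine grid are accepted by Algorithm 1, for suitable $m$ and $K$, on every sufficiently fine subdivision.*

*Proof.* For all $\sigma$ and $i$, the maximum of $\Psi_i$ on the support of $y$ in (6) is at least $c\eta$. Since $\psi$ is continuous and the $\rho_k$ are positive, the event $\Psi_i\ge c\eta/2$ has probability bounded below.

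Take an interval of phase $k\ne0$ close to $p$. Its preimages under the branch of $g^{-l}$ fixing $p$ also have phase $k$. Their lengths and their distances from $p$ are comparable to $\lambda^{-l}$. So $(0,c\eta/2)$ contains an interval of length at least $c'\eta$ on which $\theta(p+DU)=k$. When $U>0$ we have $|\partial U/\partial x_i|=O(\sqrt\eta)$. It follows that
$$c''\sqrt\eta\le r_{i,k}(\sigma)\le C\sqrt\eta\qquad\text{for all }\sigma,\ i\text{ and }k\ne0.$$

Take $m=\lfloor\beta/\sqrt\eta\rfloor$, the densities $h_\sigma$, and the transition matrix $e^{m\Gamma}$. The initial law is $be^{m\Gamma}$, where $b$ corresponds to the uniform density $h_0$. By (11), $\|\mathbf 1_{R_\sigma}L_F^qh_\sigma-h_\sigma\|\le C\sqrt\eta$. Hence $\delta'\le C\beta$, and we fix $\beta$ so that $\delta'\le\gamma/2$.

The matrices $m\Gamma$ stay in a compact set of irreducible generators, so all entries of $e^{m\Gamma}$ are bounded below. We can therefore fix $K$, independent of $\eta$, such that the event in (iii) has probability at least $1-\gamma/2$. Theorem 5.3 gives $\delta\to0$, and Theorem 4.1 proves CI.

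For the last assertion, take a mesh of at most $\eta^2$. The PageRank vector of [4, Theorem 4.1] with parameter $\alpha=\sqrt\eta$ equals
$$\alpha\sum_{t\ge0}(1-\alpha)^th_0P^t.$$
The terms with $\eta^{-1/4}\le t\le T/\sqrt\eta$ carry weight $1-e^{-T}+o(1)$. Apply Theorem 5.3 and (11) to them, and let $T\to\infty$. The vector is then within $o(1)$ of a convex combination of the $h_\sigma$. Its coefficients are bounded below, because every $b_\sigma$ is positive.

Let $v_\sigma$ be the normalized restriction of this vector to the cubes inside $R_\sigma$. Then $v_\sigma=h_\sigma+o(1)$. Define the rows of $Q$ by the normalized masses of $h_0P^{qm}$ and $v_\sigma P^{qm}$ in the boxes. By Theorem 5.3, they differ by $o(1)$ from the rows used above. These data satisfy the acceptance conditions strictly for small $\eta$, and Theorem 4.2 applies. ∎

When all escape rates from a box vanish with a margin, orbits are trapped for all time.

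**Theorem 5.5.** *Let $a_*$ be any crisis, $c>0$, and $A$ a compact subset of the interior of $R_\sigma$. Suppose that*
$$S(a-a_*)\le\varepsilon\sum_{j\ne i}W_{ij}\mu_{\sigma_j-\sigma_i}-c\eta\qquad\text{for all }i.$$
*If $\eta$ is small, then $\operatorname{dist}(F^t(x),R_{\sigma+t})\le C\eta$ for all $x\in A$ and all $t\ge0$.*

*Proof.* During $q$ steps, a coordinate $x_i$ moves to within $C_0\eta$ of $g(x_i)$, whatever the other coordinates are. Fix $1<\lambda'<\lambda$ and put $C_2=C_0/(\lambda'-1)$.

At a time with $\sigma_i+t=0$, call site $i$ *safe* if it lies in $J_0$ at distance at least $C_2\eta$ from both endpoints. For small $\eta$, every site is safe at its first such time.

Suppose a site is safe and $|x_i|\ge s\sqrt\eta$. The distance of $g(x_i)$ from $p$ is at least $\lambda'C_2\eta=(C_2+C_0)\eta$. For a large fixed $s$, so is its distance from $-p$. The site is therefore safe again after $q$ steps.

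Suppose instead that $x_i=\xi\sqrt\eta$ with $|\xi|<s$, and that the other sites are within $O(\eta)$ of their bands. The hypothesis and (12) give $\Psi^*(y)\le-c/2$. By (13) and (14), after $l+2$ periods, with $l$ fixed, the site is at
$$p+\eta\Big(\lambda^lD\big(\Psi^*(y)-a_*\xi^2\big)-\bar w(y^{(l)})+o(1)\Big),$$
uniformly in $\xi$ and $y$. For a large fixed $l$, this position is safe.

During the $(l+2)q$ steps after a safe time, the site stays within $C\eta$ of an $f$-orbit in the bands. The same holds before its first safe time. The constant $C$ does not depend on the other sites, so induction on time proves the claim for all sites together. ∎

### 5.5. Explicit ranges of parameters

For $q\ge2$, let $a_q$ be the crisis whose bands lie in the order $J_2<\dots<J_{q-1}<J_0<J_1$. It exists by kneading theory [24, Ch. II]. The band-merging point $a_2\approx1.543689$ is the real root of $a^3-2a^2+2a-2$. The parameter $a_3\approx1.7903275$ is the end of the period-three window, where the bands have lengths of about $0.24$, $0.025$ and $0.089$.

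**Corollary 5.6.** *Every $a_q$ is scattering. In particular, for all $n\ge2$, $W$, $q\ge2$ and $\gamma$, the map $F^q$ has CI with tolerance $\gamma$ among $q^n$ ruins on a nonempty open set of parameters. For $q=2$ and $q=3$, respectively, CI holds when $a-a_q>0$ is small enough and*
$$a-a_2\ge\tfrac94\varepsilon,\qquad a-a_3\ge6\varepsilon.$$

*Proof.* For $q=2$, we have $p=a_2-1=f(p)$ and $J_1=[p,1]$, so the crisis is scattering.

Let $q\ge3$. Then $p>0$, and $I=[p,f(p)]$ is the gap between $J_0$ and $J_1$. The interval $f(I)=[f^2(p),f(p)]$ contains $I$, $J_0$ and the gap $I'$ between $J_2$ and $J_3$. The map $f^{q-2}$ sends $I'$ diffeomorphically onto $I$. Pulling $I'$ back twice within $I$, we find an interval $[p,p']$ that $g$ maps increasingly onto $I$.

Since all fixed points of $g$ are repelling, $g(x)>x$ on $(p,p']$. So every right neighborhood of $p$ has an image under some $g^l$ that contains $I$. Finally, $f(I)\supset I\cup J_0$ implies that $g(I)$ contains every band. Hence $a_q$ is scattering. For small $c$, the wedge in Theorem 5.4 has nonempty interior because $S\ne0$.

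For $q=2$, put $\Lambda=2a_2p$. Then $D_1=-2a_2$ and $D_t=2a_2(-\Lambda)^{t-1}$ for $t\ge2$. By (5),
$$a_2S=1-\frac1{2a_2}\Big(1+\frac1{1+\Lambda}\Big)>0,\qquad\mu_1\le\psi(p)=a_2(3-a_2)S<\tfrac94S.$$

For $q=3$, the rounded values are
$$(c_1,\dots,c_6)=(1,\,-0.79033,\,-0.11827,\,0.97496,\,-0.70178,\,0.11827),$$
$$(D_0,\dots,D_5)=(1,\,-3.5807,\,-10.1329,\,-4.2911,\,14.980,\,37.643).$$
For $t\ge3$ we have $D_{t+3}=\lambda D_t$ with $\lambda\approx3.7149$. Summing the geometric series in (4) gives $S>0.240$, $\mu_1\le\psi(c_4)<1.43$ and $\mu_2\le\psi(c_5)<0.93$. Thus $\vartheta<6S$. ∎

For the GCM near band merging, the limiting chain can be described completely. We first check that $\mu_1>0$. For $z\in J_1$, the terms $t=0,1$ of
$$\psi(z)-\psi(p)=\sum_{t\ge0}\frac{p-f^{t+1}(z)}{D_t}$$
are nonnegative. The remaining terms have absolute sum at most $p/(a_2(\Lambda-1))$. This gives $0.8<\mu_1/S<2.25$.

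**Corollary 5.7.** *Consider the GCM on a ray $a=a_2+z\varepsilon$ with $z>0$ and $\varepsilon\to0$. Assume that $nSz/\mu_1$ is not an integer, and let $k_*$ be its integer part. In Theorem 5.3, site $i$ changes cluster at the rate*
$$r_{i,1}(\sigma)=2\rho_0(0)\sqrt{\frac{\varepsilon}{a_2}}\;\mathbb E\Big(Sz-\frac1n\sum_{j\ne i}\psi(y_j)\Big)_+^{1/2}.$$

(a) *If $k_*<\lfloor n/2\rfloor$, then for small $\varepsilon$ every state with cluster sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ traps an open set of orbits forever.*

(b) *If $k_*\ge\lfloor n/2\rfloor$, the chain has no absorbing state and exactly one closed class. This class consists of the states in which both clusters have at most $k_*+1$ sites.*

*Proof.* For $q=2$, every escape lands in phase $1$, so (6) reduces to the stated formula. Suppose the opposite cluster has $k$ sites. Since $\mu_0=0$, the rate is positive exactly when $Sz>k\mu_1/n$, that is, when $k\le k_*$. Part (a) now follows from Theorem 5.5.

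For (b), let $j$ be the number of sites of phase $1$. A flip can increase $j$ exactly when $j\le k_*$ and $j<n$. It can decrease $j$ exactly when $n-j\le k_*$ and $j>0$. Thus the levels $n-k_*-1\le j\le k_*+1$ form a closed set, inside which every single flip is allowed.

There are at least two such levels, and two or more consecutive levels of the hypercube form a connected graph. From any other level, flips toward this set are allowed. ∎

To first order, the boundary between trapping of the balanced states and recurrent switching is therefore
$$a=a_2+\frac{\lfloor n/2\rfloor}{n}\,\frac{\mu_1}{S}\,\varepsilon.$$

## 6. Conclusion and final remarks

We have given a set-oriented criterion whose acceptance proves CI for the original map. We have shown that it is satisfied by logistic lattices of every dimension on open sets of parameters. The proof uses mixing only for the uncoupled one-dimensional map. This is why it tolerates critical points and attracting cycles in the coupled system.

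The results have several limitations. The ruins in Sec. 5 are products of bands, so they have positive volume, and sites in a cluster share a band without being exactly synchronized. The threshold $\eta_0$ is not explicit and depends on $n$, $W$, the crisis, the margin $c$ and the tolerance. We do not prove CI at moderate coupling or for the Tsuda–Umemura lattice. Algorithm 1 could be tried in those cases, but we have not run it, and its cost grows exponentially with the dimension. The numerical constants in Sec. 5.5 come from summing geometric series, and no simulation was used.

## References

1. K. Kaneko, Clustering, coding, switching, hierarchical ordering, and control in a network of chaotic elements, *Physica D* 41 (1990), 137–172.
2. K. Kaneko, I. Tsuda, Chaotic itinerancy, *Chaos* 13 (2003), 926–936.
3. K. Inoue, K. Nakajima, Y. Kuniyoshi, Designing spontaneous behavioral switching via chaotic itinerancy, *Sci. Adv.* 6 (2020), eabb3989.
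4. W. Jaworek, P. Pilarczyk, Set-oriented approach to the analysis of chaotic itinerancy, arXiv:2608.17905.
5. N. Mierski, P. Pilarczyk, Analysis of the chaotic itinerancy phenomenon using entropy and clustering, *Phys. Rev. E* 112 (2025), 054223.
6. K. Wada, T. Namiki, Cluster analysis for globally coupled map using optimal transport distance and complexity of attractor-ruin, arXiv:2510.00538.
7. T. Sauer, Chaotic itinerancy based on attractors of one-dimensional maps, *Chaos* 13 (2003), 947–952.
8. R. Bioni Liberalquino, M. Monge, S. Galatolo, L. Marangio, Chaotic itinerancy in random dynamical system related to associative memory models, *Mathematics* 6 (2018), 39.
9. M. Dellnitz, O. Junge, On the approximation of complicated dynamical behavior, *SIAM J. Numer. Anal.* 36 (1999), 491–515.
10. S. Galatolo, M. Monge, I. Nisoli, F. Poloni, A general framework for the rigorous computation of invariant densities and the coarse-fine strategy, arXiv:2212.05017.
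11. M. Sarich, F. Noé, C. Schütte, On the approximation quality of Markov state models, *Multiscale Model. Simul.* 8 (2010), 1154–1177.
12. D. Andrieux, Bounding the coarse graining error in hidden Markov dynamics, arXiv:1104.1025.
13. G. Tanaka, M. A. F. Sanjuán, K. Aihara, Crisis-induced intermittency in two coupled chaotic maps: towards understanding chaotic itinerancy, *Phys. Rev. E* 71 (2005), 016219.
14. C. Grebogi, E. Ott, F. Romeiras, J. A. Yorke, Critical exponents for crisis-induced intermittency, *Phys. Rev. A* 36 (1987), 5365–5380.
15. F. Schmüser, W. Just, H. Kantz, On the relation between coupled map lattices and kinetic Ising models, *Phys. Rev. E* 61 (2000), 3675.
16. D. Dolgopyat, P. Wright, The diffusion coefficient for piecewise expanding maps of the interval with metastable states, arXiv:1011.5330.
17. C. González-Tokman, B. Hunt, P. Wright, Approximating invariant densities of metastable systems, *Ergodic Theory Dynam. Systems* 31 (2011), 1345–1361.
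18. C. González-Tokman, J. Peters, Jumping for diffusion in random metastable systems, arXiv:2505.22996.
19. D. Marcondes, S. Vaienti, Metastability of random maps: a resolvent approach, arXiv:2602.12400.
20. P. Bálint, Á. Komálovics, ACIM instability of piecewise expanding maps through the lens of metastability, arXiv:2609.11704.
21. N. Dobbs, A. Korepanov, On the timescale at which statistical stability breaks down, arXiv:1807.03652.
22. J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.
23. D. Ruelle, Applications conservant une mesure absolument continue par rapport à $dx$ sur $[0,1]$, *Comm. Math. Phys.* 55 (1977), 47–51.
24. W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
25. V. Baladi, *Positive Transfer Operators and Decay of Correlations*, World Scientific, 2000.
26. J. Graczyk, G. Świątek, Generic hyperbolicity in the logistic family, *Ann. of Math.* 146 (1997), 1–52.
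27. M. Lyubich, Dynamics of quadratic polynomials, I–II, *Acta Math.* 178 (1997), 185–297.
28. I. Tsuda, T. Umemura, Chaotic itinerancy generated by coupling of Milnor attractors, *Chaos* 13 (2003), 937–946.
29. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.
30. G. Levin, On an analytic approach to the Fatou conjecture, *Fund. Math.* 171 (2002), 177–196.
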